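\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\Q{{\mathbb{Q}}}
\def\C{{\mathbb{C}}}
\def\Z{{\mathbb{Z}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}
\newcommand{\DD}[2]{\mathcal{D}\binom{#1}{#2}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Wb}{\overline{W}}
\renewcommand{\arraystretch}{1.25}

\begin{document}
\title{Identifying neighbors of stable surfaces by bicanonical forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a proof without $3$-fold Mori theory of Urz\'ua's identification of the stable surfaces around three Lee--Park type surfaces with $p_g=0$ and $K^2=1,2,3$. The sequences of flips are replaced by a bound for the second plurigenus, which is read from a dual graph. We also give a short proof of his theorem on elliptic surfaces obtained by $\Q$-Gorenstein smoothings.
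\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Starting from examples of Lee and Park \cite{LP} and of Park, Park and Shin \cite{PPS}, Urz\'ua \cite{U} studies three stable surfaces $\Wb_k$ with $p_g=0$ and $K^2=k=1,2,3$. Each singularity $\frac{1}{dn^2}(1,dna-1)$ of $\Wb_k$ with $n>1$ gives a boundary divisor $\DD{n}{a}$ of the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli space. Its general point is a surface whose only singularity is $\frac{1}{n^2}(1,na-1)$. Our purpose is to give a simpler proof of the identification of these surfaces.

\begin{theorem}[{\cite[\S\S5--7]{U}}]\label{main}
Let $Y$ be the minimal resolution of the general surface in one of the following loci through $\Wb_k$. Then $Y$ is simply connected, has $p_g=q=0$, and is as in the table.
\[
\begin{array}{c|c|l|r|l}
k&\text{locus}&\text{exceptional chain}&K_Y^2&Y\\ \hline
1&\DD21&[4]&0&\text{Dolgachev of type }2,3\\
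 &\DD41&[6,2,2]&-2&\text{rational}\\
 &\DD52&[3,5,2]&-2&\text{rational}\\
 &\DD51&[7,2,2,2]&-3&\text{rational}\\ \hline
2&\DD21&[4]&1&\text{minimal of general type}\\
 &\DD31&[5,2]&0&\text{Dolgachev of type }2,3\\
 &\DD51&[7,2,2,2]&-2&\text{rational}\\
 &\DD94&[2,7,2,2,3]&-3&\text{rational}\\
 &\DD{15}{7}&[2,10,2,2,2,2,2,3]&-6&\text{rational}\\ \hline
3&\DD31&[5,2]&1&\text{minimal of general type}\\
 &\frac1{18}(1,5)\text{ is kept}&[4,3,2]&1&\text{minimal of general type}\\
 &\DD{16}{11}&[2,2,8,2,2,2,4]&-4&\text{rational}\\
 &\DD{30}{11}&[3,4,5,3,2,3,2]&-4&\text{rational}
\end{array}
\]
Moreover, let $k=1$. For $\DD41$ and $\DD52$ there is a $(-1)$-curve meeting the $(-6)$-curve, respectively the $(-5)$-curve, transversally at two points. For $\DD51$ there are two disjoint $(-1)$-curves, each meeting the $(-7)$-curve transversally at two points.
\end{theorem}

The proof in \cite{U} degenerates $Y$ and runs the explicit minimal model program of \cite{HTU}, which rests on the work of Koll\'ar and Mori on extremal neighborhoods. Each row needs its own sequence of flips, after which the resulting surface has to be recognized. The same method is used in \cite{SU,U2}. Closest in spirit to our argument is a remark in \cite[\S5]{U}, which obtains the first row from Riemann--Roch and Kawamata's inequality for plurigenera \cite{K}.

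We keep the degeneration of \cite{U}, but we never modify it. Bicanonical forms on $Y$ specialize to forms on a rational elliptic surface with simple poles along a nodal curve, and these are counted by residues. The resulting bound for $P_2(Y)$ is sharp in eight rows. In the other five it is too large by one. If it were attained there, one explicit form would extend to $Y$, and we check that this form does not vanish enough to contain the limits of the $(-1)$-curves of $Y$. Both steps are Proposition \ref{key}.

Combining semicontinuity with Castelnuovo's criterion is standard; see for example the proof of \cite[Cor.~8.8]{AEHK}. The explicit form is the one behind the proofs of nefness in \cite{LP,PPS}, and we compute fundamental groups as in \cite{LP}. What we add is the count, and the use of the zeros of that form as an obstruction to extending it.

General facts are collected in \S\ref{prelim}, and the method is in \S\ref{method}. In \S\ref{elliptic} we reprove \cite[Thm.~4.2]{U} on elliptic surfaces, although the identification no longer depends on it. Theorem \ref{main} is proved in \S\S\ref{k1}--\ref{k3}, where the surfaces $\Wb_k$ are constructed directly. We do not treat the further examples mentioned without proof in \cite{U}, nor the auxiliary degenerations produced by its flips.

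We work over $\C$. Strict transforms keep their names, $[b_1,\dots,b_r]$ is a chain of smooth rational curves with self-intersections $-b_i$, and $\D$ is a small disk with coordinate $t$. Throughout, $Z\to\P^1$ is a relatively minimal rational elliptic surface with a section, and $F\sim-K_Z$ is a general fiber.

\section{Preliminaries}\label{prelim}

\subsection{Surfaces with $p_g=q=0$}\label{class}

We use the following classical facts about a smooth projective surface with $p_g=q=0$; see \cite{BHPV,D}. It is rational if and only if $P_2=0$. Riemann--Roch gives
\begin{equation}\label{RR}
P_2+h^0(-K)\ge K^2+1 .
\end{equation}
If it is not rational, then it has a unique minimal model $S$, and $K_S^2\geq0$. If $K_S^2>0$, then $S$ is of general type and $P_2=K_S^2+1$. If $K_S^2=0$ and $S$ is simply connected, then $S$ is a Dolgachev surface. This means that it has an elliptic fibration with exactly two multiple fibers, of coprime multiplicities $a,b\ge2$. In that case $K_S$ is numerically $1-\frac1a-\frac1b$ times a fiber.

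\subsection{$\Q$-Gorenstein deformations}\label{qg}

The T-singularities are the du Val singularities and the quotients $\frac1{dn^2}(1,dna-1)$ with $n>1$ and $\gcd(n,a)=1$. Those with $d=1$ are the Wahl singularities. A $\Q$-Gorenstein smoothing of a Wahl singularity over $\D$ has the form
\begin{equation}\label{local}
\{xy=z^n+\tau(t)\}\subset \tfrac1n(1,-1,a)\times\D ,
\end{equation}
where $\tau$ vanishes only at $t=0$ \cite{KSB}. If a projective surface $W$ has only T-singularities and $H^2(W,T_W)=0$, then its $\Q$-Gorenstein deformation space is smooth, and it maps smoothly onto the product of those of its singularities \cite[\S3]{H}.

\begin{lemma}\label{special}
Let $\X\to\D$ be a $\Q$-Gorenstein smoothing of a rational projective surface $X_0$ with T-singularities, and let $X$ be the general fiber. Then $p_g(X)=q(X)=0$, and the following hold.
\begin{enumerate}
\item A Weil divisor class $L_0$ on $X_0$ which is locally a multiple of $K_{X_0}$ extends to a $\Q$-Cartier class $\mathcal L$ on $\X$. In particular $\X\to\D$ is projective.
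\item We have $h^0(X,\mathcal L|_X)\le h^0(X_0,L_0)$. If equality holds, then every section of $L_0$ extends to $\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The singularities are rational, so $H^1(\O)=H^2(\O)=0$ on $X_0$, and hence on $X$ and $\X$. View $X_0$ and $\X$ as analytic stacks, using the index one covers as charts. Then $L_0$ is a line bundle. The exponential sequence identifies the two Picard groups with the groups $H^2(-,\Z)$, and these agree because $\X$ retracts onto $X_0$. This gives (1).

The sections of $\mathcal L$ form a free $\O_{\D,0}$-module $M$ of rank $h^0(X,\mathcal L|_X)$. A section vanishing on the smooth locus of $X_0$ is divisible by $t$, since $\X$ is normal. Thus $M/tM\subset H^0(X_0,L_0)$, which gives (2).
\end{proof}

\subsection{No local-to-global obstructions}

The next lemma covers all surfaces in this paper. Such vanishings are proved in \cite[\S4]{LP} and \cite[\S4]{PSU} by adding curves step by step. Residues allow us to treat all curves at once.

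\begin{lemma}\label{obstr}
Let $\sigma\colon\Zt\to Z$ be a composition of blow-ups. Let $\Zt\to W$ be a resolution of a projective surface with cyclic quotient singularities, toric over each singular point and an isomorphism elsewhere, with reduced exceptional divisor $E$. If $D=\sigma_*E$ is nodal and contains the support of at most two fibers, then $H^2(W,T_W)=0$.
\end{lemma}

\begin{proof}
By Serre duality, it suffices to show that every section $\eta$ of $\Omega^1\otimes\omega$ on the smooth locus of $W$ is zero. On the cover $\C^2$ of a singular point, $\eta$ extends to an invariant tensor
\[
(f\,dx+g\,dy)\otimes (dx\wedge dy)=\Big(x^2yf\,\frac{dx}x+xy^2g\,\frac{dy}y\Big)\otimes\frac{dx\wedge dy}{xy}.
\]
The invariant functions $x^2yf$ and $xy^2g$ vanish along $E$. So $\eta$ lies in $\Omega^1_{\Zt}(\log E)\otimes\omega_{\Zt}$ at the general points of $E$, and it defines a section of $\Omega^1_Z(\log D)(-F)$. We regard it as a logarithmic $1$-form on $Z$ which is zero at every point of $F$.

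Its residues $c_i$ along the components $D_i$ of $D$ are constants with $\sum c_i[D_i]=0$ in $H^2(Z,\C)$. Also $c_i=0$ if $D_i$ meets $F$. By Zariski's lemma, $\sum c_iD_i$ is a combination of whole fibers whose coefficients add up to zero. At most two fibers occur, so $\eta$ has the residues of $c\,du/u$, for some $c\in\C$ and some coordinate $u$ on $\P^1$. As $q(Z)=0$, we get $\eta=c\,du/u$. This vanishes along $F$ only if $c=0$.
\end{proof}

\section{Method of identification}\label{method}

\subsection{The surfaces and their stable models}\label{setup}

Each example starts with a nodal curve $D=F_1+F_2+T$ in $Z$. Here $F_1,F_2$ are fibers of type $I_1$, and $T$ is a sum of disjoint sections and of $(-2)$-curves which does not contain the support of a fiber.

The \emph{blow-up of type} $(p,q)$ at a node $UV$ of $D$, with branches $U$ and $V$, is the shortest sequence of blow-ups at nodes whose last exceptional curve $e=e(UV)$ has multiplicities $p$ and $q$ in the pull-backs of $U$ and $V$. Only the following types occur:
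\[
(1,q):\quad U-[\underbrace{2,\dots,2}_{q-1}]-e-V,\qquad\qquad
(2,7):\quad U-[2,2,3]-e-[2]-V .
\]
They lower $U^2$ by $1$, and $V^2$ by $q$ and $4$ respectively. At the node of $F_i$, the type $(1,q)$ lowers $F_i^2$ by $q+3$.

Let $\sigma\colon\Zt\to Z$ be given by such blow-ups at certain nodes. Let $E$ consist of the strict transform of $D$ and all $\sigma$-exceptional curves other than the $(-1)$-curves $e$. In the examples $E$ is a disjoint union of Wahl chains, and we contract it to a projective surface $W$. The log discrepancies of a chain $[b_1,\dots,b_r]$ are determined by $b_i\ell_i=\ell_{i-1}+\ell_{i+1}$ and $\ell_0=\ell_{r+1}=1$. Contracting a Wahl chain raises $K^2$ by its length. Each $e$ meets $E$ at two points, and if $\ell,\ell'$ are the log discrepancies there, then
\begin{equation}\label{degree}
K_W\cdot e=1-\ell-\ell' .
\end{equation}

Let $\psi$ be the rational bicanonical form on $Z$ with divisor $-F_1-F_2$. On $W$ we have
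\begin{equation}\label{psi}
\operatorname{div}(\psi)=\sum_e\mu_e\,e,\qquad
\mu_e=2(p+q-1)-\operatorname{mult}_e\sigma^*(F_1+F_2)\ \ge 0 .
\end{equation}
Notice that $\mu_e=0$ only for the type $(1,1)$ at the node of $F_1$ or $F_2$. The following will be visible from the data of each example.
\begin{itemize}
\item[(a)] $K_W\cdot e\ge0$ for all $e$, and every chain meets some $e$ with $\mu_e>0$.
\item[(b)] $T$ supports a divisor of positive self-intersection.
\item[(c)] The curves $e$ which join ends of two chains connect all the chains, and two of the singularities have coprime indices.
\end{itemize}

\begin{lemma}\label{stable}
The class $K_W$ is nef. A curve $\Gamma$ with $K_W\cdot\Gamma=0$ is one of the $e$, or a fiber component of $Z$ disjoint from $T$. The smooth locus of $W$ is simply connected.
\end{lemma}

\begin{proof}
Nefness follows from \eqref{psi} and (a). If $\Gamma$ is not an $e$, then it misses $\operatorname{div}(\psi)$, which contains all singular points. So in $Z$ it meets $D$ at most at the nodes of $F_1$ and $F_2$. By (b) and the Hodge index theorem, it is a negative curve in $Z$, hence a section or a fiber component. But a section meets $F_1$ at a smooth point.

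Since $\Zt$ is simply connected, $\pi_1(\Zt\setminus E)$ is normally generated by the images of the local fundamental groups $\Z/n^2$. Each of these is generated by a loop around either end of its chain \cite{M}. A curve $e$ joining two ends makes the two loops conjugate up to inversion. By (c), all the images have the same order, and this order is $1$.
\end{proof}

Contracting the curves of degree zero gives the stable model $\Wb$. Lemma \ref{obstr} will apply to $W$ and to $\Wb$, so their singularities can be deformed independently. This defines the loci in Theorem \ref{main}.

\subsection{Partial smoothings}

We use the degeneration of \cite[\S3.2]{U}. In our examples $W\to\Wb$ is an isomorphism, or the resolution of an $A_1$ point, or the crepant partial resolution of $\frac1{18}(1,5)$ with two points $\frac19(1,2)$. By \cite{BC}, every $\Q$-Gorenstein deformation of $\Wb$ lifts to $W$ after a finite base change. In the last case the local family is $xy=(z^3-t_1)(z^3-t_2)$ modulo $\Z/3$, and $t_1,t_2$ smooth the two Wahl points.

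Thus we reach a general point of each locus by keeping one singularity of $W$ and smoothing the others. For the locus of $\frac1{18}(1,5)$ we keep both points $\frac19(1,2)$. Let $\Lambda\subset E$ be the exceptional divisor over what is kept. Resolving it in the whole family, we get a $\Q$-Gorenstein smoothing $\X\to\D$ of the surface $X_0$ obtained from $\Zt$ by contracting $E-\Lambda$. The degree $K_{X_0}\cdot e$ is given by \eqref{degree}, with the log discrepancies along $\Lambda$ replaced by $1$.

The general fiber $X$ has $K_X^2=k-r$, where $r$ is the number of curves in $\Lambda$. For the divisors we have $X=Y$. For the locus of $\frac1{18}(1,5)$, the map $X\to Y$ blows down $[5,2,1,5,2]$ to $[4,3,2]$. This gives the column $K_Y^2$ of Theorem \ref{main}.

Topologically, $X$ is obtained from $X_0$ by replacing neighborhoods of the singularities by Milnor fibers. Their fundamental groups are generated by those of their boundaries \cite[\S5]{LW}. So $X$ and $Y$ are simply connected, by Lemma \ref{stable} and van Kampen's theorem.

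\begin{lemma}\label{nonneg}
Suppose $K_Y^2\ge0$. Then $Y$ is not rational. If it is not minimal, then its minimal model $S$ satisfies $P_2(Y)=K_S^2+1\ge K_Y^2+2$. If it is minimal with $K_Y^2=0$, and $K_Y\cdot L=\pm2$ for some divisor $L$, then it is a Dolgachev surface of type $2,3$.
\end{lemma}

\begin{proof}
As $Y$ resolves a surface with ample canonical class, $h^0(-K_Y)=0$. So $P_2(Y)>0$ by \eqref{RR}, and the second claim follows from \S\ref{class}. In the last case $Y$ is a Dolgachev surface of some type $a,b$. The class of a fiber is divisible by $ab$, so $K_Y$ is numerically divisible by the odd number $(a-1)(b-1)-1$. This number divides $2$, and therefore $\{a,b\}=\{2,3\}$.
\end{proof}

\subsection{Counting bicanonical forms}

Let $T_\Lambda\subset Z$ be the sum of the components of $T$ which are not in $\Lambda$. In all our cases its dual graph is a forest. Also, when $\Lambda$ contains neither $F_1$ nor $F_2$, all $\sigma$-exceptional curves in $\Lambda$ are $(-2)$-curves. We assume these two properties. Let $h$ be the number of sections in $T_\Lambda$, let $c$ be the number of connected components of $T_\Lambda$ containing a section, and put
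\[
m=1+h-c .
\]

\begin{proposition}\label{key}
If $\Lambda$ contains $F_1$ or $F_2$, then $X$ is rational. Otherwise $P_2(X)\le m$, and if equality holds there are integers $x_e$ such that
\begin{equation}\label{star}
0\le x_e\le \frac{\mu_e}{2},\qquad \sum_e x_e\,(K_{X_0}\cdot e)=K_X^2-K_S^2,
\end{equation}
where $S$ is the minimal model of $X$.
\end{proposition}

\begin{proof}
A section of $2K_{X_0}$ has a pole of order at most $2(1-\ell)<2$ along a contracted curve of log discrepancy $\ell$. Seen on $Z$, it has at most simple poles along $D-\sigma_*\Lambda$, and no other poles. With Lemma \ref{special}, this gives
\begin{equation}\label{chain}
P_2(X)\le h^0(X_0,2K_{X_0})\le h^0(Z,2K_Z+D-\sigma_*\Lambda).
\end{equation}

A forest of smooth rational curves has $H^0(\omega_{T_\Lambda})=0$, and so $h^0(K_Z+T_\Lambda)=0$ by adjunction. If $\Lambda$ contains $F_1$ or $F_2$, the last term of \eqref{chain} is at most $h^0(K_Z+T_\Lambda)$. Hence $X$ is rational.

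Otherwise that term is $h^0(Z,T_\Lambda)\le1+h^0(\omega_{T_\Lambda}(F))$. A section of $\omega_{T_\Lambda}(F)$ is determined by its residues at the $h$ points of $F\cap T_\Lambda$, and these add up to zero on each connected component. Thus $P_2(X)\le m$.

Suppose that $P_2(X)=m$. Then both inequalities in \eqref{chain} are equalities, so $\psi$ is a section of $2K_{X_0}$ and extends to a section $\Psi$ of $2K_\X$. We may take for $X$ the geometric generic fiber, which has the same plurigenera and so the same $K_S^2$. Let $N$ be the relative canonical divisor of $X\to S$. It is effective, $K_X\cdot N=K_X^2-K_S^2$, and every bicanonical divisor contains $2N$. By uniqueness of $S$, the divisor $N$ is Galois invariant, so it has a closure $\mathcal N$ in $\X$, and $2\mathcal N\le\operatorname{div}(\Psi)$. Its special fiber is an effective integral Weil divisor $N_0$ with
\[
2N_0\le\operatorname{div}(\psi),\qquad K_{X_0}\cdot N_0=K_X\cdot N .
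\]
On $X_0$, the divisor of $\psi$ is $\sum\mu_e e$ plus a combination of $(-2)$-curves of $\Lambda$, and these have canonical degree zero. So we take for $x_e$ the coefficient of $e$ in $N_0$.
\end{proof}

\section{Smoothings of elliptic surfaces}\label{elliptic}

A \emph{T-blow-up} of a fiber $I_d$ consists of blowing up a node and then, any number of times, a node of the total transform lying on the newest $(-1)$-curve. Removing the last $(-1)$-curve from the total transform leaves the chain of a T-singularity \cite[Prop.~3.11]{KSB}. These degenerate fibers, and the canonical class formula below, go back to Kawamata \cite{K}.

\begin{theorem}[{\cite[Thm.~4.2]{U}}]
Perform T-blow-ups on $s$ fibers $I_{d_i}$ of $Z$, where $s=1$ or $2$, and let $W$ be the contraction of the resulting chains. Then $W$ has $\Q$-Gorenstein smoothings. The general fiber $W'$ of any of them
\begin{itemize}
\item[$(-\infty)$] is rational, if $s=1$;
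\item[$(0)$] is an Enriques surface, if $s=2$ and each fiber is blown up once;
\item[$(1)$] has Kodaira dimension $1$ in the remaining cases.
\end{itemize}
\end{theorem}

\begin{proof}
Smoothings exist by Lemma \ref{obstr}. The special fibers of $W\to\P^1$ are $\nu_iG_i$, where $G_i$ is the image of the last $(-1)$-curve. We have $\nu_i=2$ after one blow-up, and $\nu_i\ge3$ after more. Blowing up a node is crepant for the canonical class plus the reduced total transform. So $K_Z+\sum I_{d_i}\sim(s-1)F$ gives
\[
K_W\sim(s-1)F-\sum G_i\equiv\lambda F,\qquad \lambda=s-1-\sum\frac1{\nu_i}.
\]
In the three cases $\lambda$ is negative, zero and positive, respectively. By Lemma \ref{special}, $W'$ has $p_g=q=K^2=0$, and an ample class $H$ such that $K_{W'}\cdot H$ has the sign of $\lambda$.

If $\lambda<0$, then $P_2=0$ and $W'$ is rational. If $\lambda=0$, then $K_{W'}\equiv0$ by the Hodge index theorem, so $W'$ is an Enriques surface. If $\lambda>0$, then $h^0(-K_{W'})=0$, and $P_2>0$ by \eqref{RR}. Also $P_j(W')\le h^0(jK_W)\le h^0(jF)=j+1$, so $W'$ is not of general type. As $K_{W'}^2=0$ it is minimal, and as $K_{W'}\not\equiv0$ its Kodaira dimension is $1$.
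\end{proof}

\section{$K^2=1$}\label{k1}

Let $Z$ be the elliptic surface of \cite[\S3]{LP}, with singular fibers $IV^*$, $I_2$, $F_1$, $F_2$. The fiber $IV^*$ has central curve $A$ and arms $A-G_1-G_2$, $A-G_3-G_4$, $A-G_5-G_6$. There are disjoint sections $P,Q,R$ meeting $G_2,G_6,G_4$ respectively. One component $C$ of $I_2$ meets $P$ and $Q$, and the other meets $R$.

The surface $W$ of \cite[\S5]{U} is obtained from the chain
\[
T:\quad P-C-Q-G_6-G_5-A
\]
by the following $10$ blow-ups.
\[
\begin{array}{c|ccccccc}
\text{node}&F_1F_1&F_2F_2&F_1P&F_1Q&F_2Q&CP&CQ\\ \hline
\text{type}&(1,1)&(1,1)&(1,1)&(1,3)&(1,2)&(1,1)&(1,1)\\
\mu_e&0&0&1&5&3&2&2\\
20\,K_W\cdot e&10&12&7&1&4&2&6
\end{array}
\]
The chains of $E$ and their log discrepancies are as follows, where $\bullet$ denotes a $\sigma$-exceptional curve.
\[
\begin{array}{l|l|l}
C&[4]&\frac12\\
F_1,\bullet,\bullet&[6,2,2]&\frac14(1,2,3)\\
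P,F_2,\bullet&[3,5,2]&\frac15(2,1,3)\\
Q,G_6,G_5,A&[7,2,2,2]&\frac15(1,2,3,4)
\end{array}
\]
Thus $K_W^2=-10+11=1$. For (b) take $2(P+C+Q)+G_6$, and for (c) take the curves over $CP$, $CQ$, $F_1P$. By Lemma \ref{stable}, $\Wb_1$ is the contraction of $G_4$.

\medskip
\textbf{The divisors $\DD41$ and $\DD52$.} Here $\Lambda$ contains $F_1$ or $F_2$, so $Y$ is rational by Proposition \ref{key}. The $(-1)$-curve over the node of that fiber lies in the smooth locus of $X_0$, and meets $F_i$ transversally at two points. It deforms to $Y$ by the stability of $(-1)$-curves \cite[IV.4]{BHPV}.

\medskip
\textbf{The divisor $\DD21$.} Removing $C$ separates $P$ from $Q$, so $m=1$. By Lemma \ref{nonneg}, with $L$ the $(-4)$-curve, $Y$ is a Dolgachev surface of type $2,3$.

\medskip
\textbf{The divisor $\DD51$.} Now $T_\Lambda=P+C$ and $m=1$. If $Y$ were not rational, then \eqref{star} would have a solution with sum at most $K_Y^2=-3$. The curves with $\mu_e\ge2$ lie over $F_1Q$, $F_2Q$, $CP$, $CQ$. They have $x_e\le2,1,1,1$ and $K_{X_0}\cdot e=-\frac34,-\frac35,\frac1{10},-\frac12$. So the sum is at least $-\frac32-\frac35-\frac12>-3$. Hence $Y$ is rational.

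It remains to find the two $(-1)$-curves. They come from smoothing curves which pass through Wahl singularities as toric boundaries; this idea is in \cite[p.~188]{HP} and \cite[\S5]{U}. On $X_0$ put
\[
\Gamma_1=e(F_1Q)+e(F_1P)+e(F_2Q),\qquad \Gamma_2=e(CQ)+e(CP)+e(F_2Q).
\]
Each $\Gamma_i$ meets $Q$ transversally at two points, and $K_{X_0}\cdot\Gamma_i=-1$. At each singular point on it, $\Gamma_i$ has two branches, transversal to the two ends of the chain. So it is locally the toric boundary, given by $z=t=0$ in \eqref{local}, and it is locally anticanonical.

Consequently the pull-back of $K_{X_0}+\Gamma_1$ is $K_{\Zt}+\widetilde\Gamma_1+\frac12C$, where $\widetilde\Gamma_i$ denotes the reduced preimage of $\Gamma_i$. Its degrees are $-1,0,-1$ on the components of $\Gamma_1$, and $-\frac12,\frac12,-1$ on those of $\Gamma_2$. Hence $\Gamma_1^2=-1$ and $\Gamma_1\cdot\Gamma_2=0$. In the same way $\Gamma_2^2=-1$. The chains $\widetilde\Gamma_1$ and $\widetilde\Gamma_2$ blow down to $[4,2,4]$ and $[2,2,4]$. So they are negative definite, and $h^0(X_0,\Gamma_i)=1$.

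By Lemma \ref{special}, the class of $\Gamma_i$ extends to a class $L_i$ on $Y$, with $h^0(K_Y-L_i)\le h^0(K_{X_0}-\Gamma_i)=0$. Riemann--Roch gives $h^0(L_i)\ge1$. By the same lemma, the divisor $\Gamma_i$ extends to divisors $\Gamma_{i,t}$.

In a chart \eqref{local} the extension has a semi-invariant equation which reduces to $z$ at $t=0$. Solve it as $z=t\varphi(x,y,t)$. The character of $z$ is nontrivial, so $\varphi(0,0,t)=0$. Then $\Gamma_{i,t}$ is given by $xy-t^n\varphi^n=\tau(t)$. As a function of $(x,y)$, the left side has a single critical point, which is nondegenerate and has value $0$. So the node is smoothed for $t\ne0$. Therefore $\Gamma_{i,t}$ is smooth and connected, and so it is a $(-1)$-curve. The two curves are disjoint because $L_1\cdot L_2=0$. Each still meets the $(-7)$-curve transversally at two points.

\section{$K^2=2$}\label{k2}

We keep the same $Z$. The main example of \cite[\S3]{LP} is obtained from the chain
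\[
T:\quad G_2-P-C-Q-G_6-G_5-A-G_3-G_4-R
\]
by the following $18$ blow-ups.
{\small
\[
\begin{array}{c|cccccccccc}
\text{node}&F_1F_1&F_2F_2&F_1P&F_1R&F_2R&F_2P&F_1Q&F_2Q&CP&CQ\\ \hline
\text{type}&(1,1)&(1,1)&(1,1)&(1,1)&(1,1)&(1,2)&(1,4)&(2,7)&(1,1)&(1,1)\\
\mu_e&0&0&1&1&1&3&7&14&2&2\\
90\,K_W\cdot e&54&70&42&30&38&10&12&2&15&39
\end{array}
\]}
The chains are
\[
\begin{array}{l|l|l}
C&[4]&\frac12\\
P,G_2&[5,2]&\frac13(1,2)\\
F_1,\bullet,\bullet,\bullet&[7,2,2,2]&\frac15(1,2,3,4)\\
\bullet,F_2,\bullet,\bullet,\bullet&[2,7,2,2,3]&\frac19(5,1,2,3,4)\\
\bullet,Q,G_6,G_5,A,G_3,G_4,R&[2,10,2,2,2,2,2,3]&\frac1{15}(8,1,2,3,4,5,6,7)
\end{array}
\]
Thus $K_W^2=-18+20=2$. Property (b) holds as before, and for (c) take the curves over $CP$, $F_1P$, $F_2P$, $F_2Q$. By Lemma \ref{stable}, $W=\Wb_2$.

\medskip
\textbf{The divisors $\DD51$ and $\DD94$.} The chain contains $F_1$ or $F_2$, so $Y$ is rational.

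\medskip
\textbf{The divisor $\DD21$.} We have $m=2$ and $K_Y^2=1$. By Lemma \ref{nonneg}, $Y$ is minimal of general type.

\medskip
For the other two divisors we use \eqref{star}, with these data for the curves with $\mu_e\geq2$.
\[
\begin{array}{l|ccccc}
&F_2P&F_1Q&F_2Q&CP&CQ\\ \hline
\text{bound for }x_e&1&3&7&1&1\\
K_{X_0}\cdot e\ \text{ for }\DD{15}{7}&\frac19&-\frac45&-\frac49&\frac16&-\frac12\\
K_{X_0}\cdot e\ \text{ for }\DD31&-\frac59&\frac2{15}&\frac1{45}&-\frac12&\frac{13}{30}
\end{array}
\]

\textbf{The divisor $\DD{15}{7}$.} We have $m=1$. If $Y$ were not rational, the sum in \eqref{star} would be an integer at most $-6$. Only one denominator is divisible by $5$, so the coefficient of $e(F_1Q)$ is zero. Then the sum is at least $-\frac{28}9-\frac12>-6$. Hence $Y$ is rational.

\medskip
\textbf{The divisor $\DD31$.} We have $m=2$ and $K_Y^2=0$. If $Y$ were not minimal, Lemma \ref{nonneg} would give $P_2(Y)=2$ and $K_S^2=1$, so the sum in \eqref{star} would be $-1$. Both negative terms must then occur, and the others must add up to $\frac1{18}$. This is impossible, because $\frac2{15}$ and $\frac{13}{30}$ are too large and $\frac1{18}$ is not a multiple of $\frac1{45}$. So $Y$ is minimal. The divisor $4e(CP)$ is Cartier on $X_0$ and has canonical degree $-2$. Its class extends to $Y$, and so $Y$ is a Dolgachev surface of type $2,3$.

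\section{$K^2=3$}\label{k3}

Let $Z$ be the extremal rational elliptic surface with fibers $I_5$, $I_5$, $F_1$, $F_2$. Its Mordell--Weil group is $\Z/5$ \cite{MP}. Let $R$ be the zero section, $P$ a generator, and $Q$ its inverse. By the height formula \cite{S}, these sections are disjoint, and the components $A_i$, $B_i$ ($i\in\Z/5$) of the two fibers $I_5$ can be numbered cyclically so that $R$ meets $A_0,B_0$, $P$ meets $A_1,B_2$, and $Q$ meets $A_4,B_3$. Take
\[
T=P+Q+R+A_1+A_2+A_3+A_4+B_0+B_1+B_2+B_3
\]
and perform the following $15$ blow-ups.\footnote{In \cite[\S7]{U} this surface is presented by a figure. The description given here was worked out from the formulas for the canonical class and the list of singularities in that section, and it reproduces both. The curve $e(A_3A_4)$ is the one called $E_{13}$ there.}
{\small
\[
\begin{array}{c|cccccccccc}
\text{node}&F_1F_1&F_1R&F_2P&F_2Q&PB_2&B_3B_2&F_2F_2&A_2A_3&A_4Q&A_3A_4\\ \hline
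\text{type}&(1,1)&(1,1)&(1,1)&(1,1)&(1,1)&(1,1)&(1,3)&(1,2)&(1,2)&(1,2)\\
\mu_e&0&1&1&1&2&2&2&4&4&4\\
240\,K_W\cdot e&224&202&209&201&149&77&60&8&56&0
\end{array}
\]}
The chains are
\[
\begin{array}{l|l|l}
B_3,Q,F_1,P,A_1,A_2,\bullet&[3,4,5,3,2,3,2]&\frac1{30}(11,3,1,2,5,8,19)\\
\bullet,\bullet,F_2,R,B_0,B_1,B_2&[2,2,8,2,2,2,4]&\frac1{16}(11,6,1,2,3,4,5)\\
A_3,\bullet&[5,2]&\frac13(1,2)\\
A_4,\bullet&[5,2]&\frac13(1,2)
\end{array}
\]
Thus $K_W^2=-15+18=3$. For (b) take $2(P+B_2+B_3+Q)+B_1$, and for (c) take the curves over $B_3B_2$, $A_2A_3$, $A_3A_4$. By Lemma \ref{stable}, $\Wb_3$ is the contraction of $e(A_3A_4)$, which produces the singularity $\frac1{18}(1,5)$.

The dual graph of $T$ is the cycle $P,A_1,A_2,A_3,A_4,Q,B_3,B_2$, with the tail $B_1,B_0,R$ attached at $B_2$. Every chain contains a curve of the cycle, so $T_\Lambda$ is always a forest.

\medskip
\textbf{The divisors $\DD{30}{11}$ and $\DD{16}{11}$.} The chain contains $F_1$ or $F_2$, so $Y$ is rational.

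\medskip
\textbf{The divisor $\DD31$ and the locus of $\frac1{18}(1,5)$.} Here $\Lambda$ is the chain of $A_3$, the chain of $A_4$, or both. In each case $T_\Lambda$ is connected, $m=3$, and $K_Y^2=1$. Suppose that $Y$ is not minimal. By Lemma \ref{nonneg}, $P_2(Y)=3$ and $K_S^2=2$. So \eqref{star} has a solution with sum $-1$, $-1$ or $-3$, respectively.

By \eqref{degree} we have $K_{X_0}\cdot e-K_W\cdot e\in\frac13\Z$ for all $e$. Write $x_1,\dots,x_6$ for the coefficients of the last six curves in the table; the other coefficients are zero. Then
\[
149x_1+77x_2+60x_3+8x_4+56x_5\equiv0\pmod{80},
\]
with $x_1,x_2,x_3\le1$ and $x_4,x_5,x_6\le2$. Reducing modulo $4$ gives $x_1=x_2=0$, and then reducing modulo $8$ gives $x_3=0$. What remains is $x_4+7x_5\equiv0\pmod{10}$, which forces $x_4=x_5=0$.

Only $e(A_3A_4)$ is left, and its canonical degree on $X_0$ is $-\frac13$, $-\frac23$ or $-1$, respectively. Thus $x_6$ would be $3$, $\frac32$ or $3$, a contradiction. Hence $Y$ is minimal, and it is of general type by Lemma \ref{nonneg}. This completes the proof of Theorem \ref{main}. \qed

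\end{document}
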